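\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prp}[tm]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof: }}

\title{Slash-Free Orderings of Bigraphs, Graphs with Loops, and Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cocomparability bigraphs are the bipartite graphs whose bi-adjacency matrix can be permuted to avoid the {\em Slash} matrix, with rows $01$ and $10$. Hell, Huang, Lin and McConnell characterized them by the absence of invertible pairs and recognized them in polynomial time. The same was later done for reflexive graphs. We extend the characterization to all graphs with possible loops, that is, to all symmetric $0,1$-matrices. We also find the orderings in time linear in the size of the matrix: $O(mn)$ for a bigraph with parts of sizes $m$ and $n$, and $O(n^2)$ for a graph with possible loops on $n$ vertices. These bounds are optimal for matrix input. Finally, we show that symmetry cannot be dropped. For digraphs the characterization fails, and the problem is NP-complete even for acyclic digraphs and for reflexive digraphs.
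\end{abstract}

\section{Introduction}

In this paper we ask when, and how quickly, a $0,1$-matrix can be permuted so that the {\em Slash matrix}
\[\begin{pmatrix}0&1\\1&0\end{pmatrix}\]
is not one of its submatrices. For the bi-adjacency matrix of a bipartite graph, or {\em bigraph}, rows and columns are permuted independently. For the adjacency matrix of a graph or digraph they are permuted simultaneously. In each case a successful permutation is called a {\em Slash-free ordering}.

The bigraphs with such an ordering are the {\em cocomparability bigraphs} of Hell, Huang, Lin and McConnell \cite{hhlm}. Their main theorem characterizes the class by orientations, by the absence of invertible pairs, and by the absence of edge-asteroids. Hell, Huang and Lin \cite{hhl} proved the invertible pair characterization for reflexive graphs. Huang \cite{huang} added an asteroid characterization for that case, and observed that it includes the case of bigraphs. These results on graphs require every diagonal entry to be $1$.

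Let $H$ be a graph in which each vertex may or may not have a loop. An ordering $\prec$ of $V(H)$ is Slash-free just if, whenever $uu',vv'$ are edges and $uv',vu'$ are not, the relations $u\prec v$ and $u'\prec v'$ are equivalent. The four vertices need not be distinct. An {\em invertible pair} consists of distinct vertices $u,v$ for which there are walks $u_1\dots u_k$ from $u$ to $v$ and $v_1\dots v_k$ from $v$ to $u$ such that no $u_iv_{i+1}$ or $v_iu_{i+1}$ is an edge. Loopless vertices create new obstructions. For instance, the reflexive claw has a Slash-free ordering, but once the loop at its centre is removed, the centre must lie between every two leaves. Our first result is that {\em a graph with possible loops has a Slash-free ordering if and only if it has no invertible pair} (Theorem~\ref{charac}). The proof is short and does not use the earlier characterizations.

The algorithmic question has been studied under several names. Beresnev and Davydov \cite{bd} met it in plant location. (We know their paper only through the accounts in \cite{cw,hhl}.) Polynomial algorithms are given in \cite{hhlm,hhl,huang}, and by Constantinescu and Wattenhofer \cite{cw} in the language of approval voting. These four algorithms use auxiliary graphs that can be much larger than the matrix. For example, the one in \cite{hhlm} can have order $m^2n^2$ edges for an $m\times n$ matrix. Quadratic algorithms have long been known for the related classes of chordal bigraphs \cite{spinrad} and interval containment bigraphs \cite{mas}, but we know of none for cocomparability bigraphs. Our second result is that {\em a Slash-free ordering can be found, or shown not to exist, in time linear in the number of entries of the matrix}. This holds both for bigraphs (Theorem~\ref{bialg}) and for graphs with possible loops (Theorem~\ref{symalg}).

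It is natural to hope that both results hold for all square matrices. We show that {\em for digraphs the characterization is false, and deciding whether a Slash-free ordering exists is NP-complete} (Theorem~\ref{hard}).

We now fix our notation, which largely follows \cite{hhlm}. Let $G$ be a bigraph with bipartition $(X,Y)$. We call the vertices of $X$ {\em rows} and those of $Y$ {\em columns}. For $u,v$ in the same part, put $D(u,v)=N(u)\setminus N(v)$. The pair $(u,v)$ is {\em relevant} if $D(u,v)$ and $D(v,u)$ are both nonempty. For rows $a,b$, we call $(a,b;y,z)$ a {\em square} if $y\in D(a,b)$ and $z\in D(b,a)$; the edges $ay,bz$ are then {\em independent}. The {\em independence graph} $I(G)$ has the edges of $G$ as vertices, with independent edges adjacent.

An {\em orientation} of $G$ gives a direction to each relevant pair. It is {\em consistent} if $a\to b$ is equivalent to $y\to z$ for every square $(a,b;y,z)$. These are the $T$-free orientations of \cite{hhlm}, restricted to relevant pairs. An ordering of $G$ is Slash-free just if directing the relevant pairs forwards gives a consistent orientation. Writing $A\prec B$ when each element of $A$ precedes each element of $B$, this says that
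\begin{equation}\label{slash}
a\prec b\quad\text{implies}\quad D(a,b)\prec D(b,a).
\end{equation}
We freely use three symmetries: exchanging rows with columns, reversing all directions, and passing to the bipartite complement while reversing the directions on the columns.

Call an order of the columns {\em separating} if, for all rows $a,b$, one of $D(a,b),D(b,a)$ precedes the other. The following is immediate from (\ref{slash}).

\begin{prp}\label{lex}
Given a separating order of the columns, sorting the rows lexicographically, with $1$ before $0$, gives a Slash-free ordering. The same holds with rows and columns exchanged. \qed
\end{prp}

Section~\ref{orient} proves the characterization. Section~\ref{keys} shows how to exploit partial information about an ordering, and Section~\ref{start} shows how to obtain such information, which completes the algorithm for bigraphs. Section~\ref{classes} extends the algorithm to graphs with possible loops. Section~\ref{digraphs} treats digraphs, and Section~\ref{concl} lists some consequences.

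\section{Symmetric orientations}\label{orient}

Consider the equivalence relation on ordered relevant pairs generated by $(a,b)\sim(y,z)$ for all squares $(a,b;y,z)$. Its classes are the {\em implication classes}. We write $J^{-1}$ for the class obtained by reversing all pairs of $J$. An orientation is consistent just if it is a union of classes.

We first locate the directed cycles of a consistent orientation. The next two propositions play the role of Gallai's triangle lemma \cite{gallai}; compare also Section~3 of \cite{hhlm}.

\begin{prp}\label{three}
Suppose $a\to b\to c$ are rows in a consistent orientation. Then $(a,c)$ is relevant. If $c\to a$, then $a,b,c$ lie in an induced $3K_2$ or $C_6$.
\end{prp}

\pf The {\em trace} of a column is its set of neighbours in $\{a,b,c\}$. If $y$ had trace $\{a,c\}$ and $z$ had trace $\{b\}$, the squares $(a,b;y,z)$ and $(c,b;y,z)$ would give $c\to b$. So one of these traces is missing, and after complementing we may assume it is $\{a,c\}$. The columns in $D(a,b)$ then have trace $\{a\}$, and those in $D(c,b)$ have trace $\{c\}$. Hence $(a,c)$ is relevant.

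If $c\to a$, the first argument applied to $c\to a\to b$ and to $b\to c\to a$ excludes the traces $\{b,c\}$ and $\{a,b\}$. The columns in $D(b,a)$ therefore have trace $\{b\}$, and we have an induced $3K_2$. The bipartite complement of $3K_2$ is $C_6$. \qed

\medskip
In particular, a shortest directed cycle in a consistent orientation is a triangle.

\begin{prp}\label{product}
Suppose $x_1\to x_2\to x_3\to x_1$ are rows in a consistent orientation, and let $J_i$ be the class of $(x_i,x_{i+1})$, with subscripts modulo $3$. There are disjoint sets of rows $X_1,X_2,X_3$ and disjoint sets of columns $Y_1,Y_2,Y_3$ such that either
\[J_i=(X_i\times X_{i+1})\cup(Y_i\times Y_{i+1})\quad\text{for all } i,\]
or
\[J_i=(X_i\times X_{i+1})\cup(Y_{i+1}\times Y_i)\quad\text{for all } i.\]
\end{prp}

\pf We assume that $x_1,x_2,x_3$ lie in an induced $3K_2$ and obtain the first alternative. The case of $C_6$ then gives the second, by complementation.

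Call a triple $(e_1,e_2,e_3)$ of pairwise independent edges {\em cyclic} if their rows, and hence their columns, form a directed triangle in this order. A vertex is {\em adjacent} to an edge if it is adjacent to one of its ends. We claim that
\begin{equation}\label{two}
\text{no vertex is adjacent to exactly two edges of a cyclic triple.}
\end{equation}
Write $e_i=a_iy_i$, and suppose that a row $t$ is adjacent to $y_1,y_2$ but not to $y_3$. The squares $(t,a_3;y_1,y_3)$ and $(t,a_3;y_2,y_3)$ make $y_1\to y_3$ equivalent to $y_2\to y_3$, which is false. The other cases are symmetric.

A {\em move} replaces $e_i$ by an edge that shares an end with $e_i$ and is independent of one of the other two edges. By (\ref{two}), the new edge is independent of both. The three ends in one part are unchanged, so the new triple is cyclic and determines the same three classes. Moves are reversible.

Let $K_i$ be the component containing $e_i$ in the subgraph induced by the vertices adjacent to neither of the other two edges. Moves in position $i$ leave $K_i$ unchanged, and can take $e_i$ to any edge of $K_i$. They also leave the other two components unchanged. Indeed, suppose a move of $e_1$ introduces the vertex $v$, and let $f$ be an edge of $K_2$. The triple $(e_1,f,e_3)$ is cyclic, and $v$ is adjacent to $e_1$ but not to $e_3$. By (\ref{two}), $v$ is not adjacent to $f$. Thus $K_2$ does not shrink, and by reversibility it does not grow.

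Start from the given $3K_2$. It follows that every choice of one edge from each $K_i$ is a cyclic triple reachable by moves. Let $X_i$ and $Y_i$ be the rows and columns of $K_i$. These sets are disjoint, and $J_i$ contains $X_i\times X_{i+1}$ and $Y_i\times Y_{i+1}$.

Conversely, let $(a,b;y,z)$ be a square with $a\in X_i$ and $b\in X_{i+1}$. Choose a reachable triple whose $i$-th edge contains $a$ and whose next edge contains $b$. Replacing the $i$-th edge by $ay$ is a move, so $y\in Y_i$. Similarly $z\in Y_{i+1}$. The same argument applies to a square with $y\in Y_i$ and $z\in Y_{i+1}$. Hence $J_i$ contains no other pairs. \qed

\medskip
Now let $H$ be a graph with possible loops, on a vertex set $V$ with a fixed enumeration. Let $B(H)$ be the bigraph whose bi-adjacency matrix is the adjacency matrix of $H$. Its two parts are copies of $V$, and exchanging the copies is an automorphism. We write $J^*$ for the image of a class $J$, and call an orientation {\em symmetric} if it is invariant under this automorphism. The walks that define an invertible pair lift to $B(H)$, so
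\begin{equation}\label{inv}
H\text{ has an invertible pair if and only if } J^{-1}\in\{J,J^*\}\text{ for some class } J.
\end{equation}

For a class $J$, let $S_1,S_2\subseteq V$ be the sets of first and second coordinates of its row pairs. Define $T_1,T_2\subseteq V$ in the same way from its column pairs. Writing $\chi$ for characteristic vectors in $\mathbb Z^V$, we define the {\em weight}
\[w(J)=\chi(S_1)-\chi(S_2)+\chi(T_1)-\chi(T_2).\]
Clearly $w(J^*)=w(J)$ and $w(J^{-1})=-w(J)$. The following rule is a variant of the lexicographic method of Hell and Huang \cite{hh}.

\begin{prp}\label{weight}
Suppose $H$ has no invertible pair. For each class $J$, select either $J,J^*$ or their inverses, in such a way that every selected class has lexicographically nonnegative weight. The selected classes form an acyclic symmetric consistent orientation of $B(H)$.
\end{prp}

\pf By (\ref{inv}) the selection is possible, and it gives a symmetric consistent orientation. Suppose there is a directed cycle. By symmetry and Proposition~\ref{three}, there is a directed triangle $x_1x_2x_3$ of rows. In the notation of Proposition~\ref{product},
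\[w(J_i)=\chi(X_i)-\chi(X_{i+1})\pm\bigl(\chi(Y_i)-\chi(Y_{i+1})\bigr),\]
with the same sign for all $i$. The three weights are lexicographically nonnegative and sum to zero, so $w(J_1)=0$.

Consider the coordinates $x_1$ and $x_2$ of $w(J_1)$. With the plus sign we get $x_1\in Y_2$ and $x_2\in Y_1$. With the minus sign we get $x_1\in Y_1$ and $x_2\in Y_2$. In both cases $J_1$ contains the column pair $(x_2,x_1)$. Thus $J_1^*=J_1^{-1}$, contrary to (\ref{inv}). \qed

\begin{tm}\label{charac}
For a graph $H$ with possible loops, the following are equivalent:
\begin{description}
\item{(i)} $H$ has a Slash-free ordering;
\item{(ii)} $I(B(H))$ has a symmetric transitive orientation;
\item{(iii)} $B(H)$ has a symmetric consistent orientation;
\item{(iv)} $H$ has no invertible pair.
\end{description}
\end{tm}

\pf Assume (i), and direct each pair of independent edges forwards. This is symmetric. If $ay\to bz\to cx$, then $y\prec z\prec x$. Applying (\ref{slash}) to $a,b$ shows that $ax$ is not an edge, and applying it to $b,c$ shows that $cy$ is not an edge. So $ay\to cx$, and (ii) holds.

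Assume (ii). For a relevant pair $(u,v)$, the edges from $u$ to $D(u,v)$ and those from $v$ to $D(v,u)$ induce a complete bipartite subgraph of $I(B(H))$. A transitive orientation directs it entirely from one side to the other. Giving $(u,v)$ this direction yields (iii), as in \cite{hhlm}.

By (\ref{inv}), (iii) implies (iv). Finally, assume (iv). Any topological order of the rows in the orientation of Proposition~\ref{weight} is a Slash-free ordering of $H$. \qed

\medskip
To recover the case of a bigraph $G$, form $H$ by making $X$ a reflexive clique. Every edge of $H$ has an end in $X$, and every non-edge has an end in $Y$. Hence the squares of $B(H)$ are just those of $G$ and their mirror images.

\section{Keys}\label{keys}

In this section and the next, $G$ is a bigraph with $m$ rows and $n$ columns, given by its matrix. We call $mn$ its {\em area}. All algorithms are deterministic, and times refer to the usual random access machine.

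Our plan resembles that of McConnell and Spinrad \cite{ms} for transitive orientation: find one valid cut of the vertices, and refine it until only modules remain. The difficulty is that we cannot afford even to decide which pairs are relevant. We shall count neighbours instead.

A {\em key} is an integer function $f$ on $X\cup Y$. It is {\em flat} if it is constant on $X$ and constant on $Y$. An orientation {\em respects} $f$ if $u\to v$ implies $f(u)\le f(v)$. The key is {\em feasible} if some consistent orientation respects it. A {\em solution} of $(G,f)$ is a Slash-free ordering whose orientation respects $f$.

Let $C_1,\dots,C_k$ be the level sets of $f$ on $Y$, in increasing order of $f$. The {\em column split} replaces $(G,f)$ by the subgraphs $G_j$ induced by $X\cup C_j$. The key $f_j$ of $G_j$ agrees with $f$ on $C_j$, and on the rows it is
\[f_j(a)=f(a)+\sum_{i>j}|N(a)\cap C_i|-\sum_{i<j}|N(a)\cap C_i|.\]
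The {\em row split} is defined symmetrically.

\begin{prp}\label{split}
Let $f$ be feasible, and perform a column split.
\begin{description}
\item{(a)} Each $f_j$ is feasible.
\item{(b)} A pair of rows is relevant in at most one $G_j$. If it is relevant in $G_j$ and its rows have the same value of $f_j$, then they have the same value of $f$ and the same neighbours outside $C_j$.
\item{(c)} For any chosen $j$, solutions of all the $(G_i,f_i)$ can be combined into a solution of $(G,f)$ in time $O(m+n+m(n-|C_j|))$.
\end{description}
\end{prp}

\pf Fix a consistent orientation that respects $f$, and let $a\to b$ be rows. Then $f(y)\le f(z)$ for all $y\in D(a,b)$ and $z\in D(b,a)$. If $(a,b)$ is relevant in $G_j$, it follows that
\[D(a,b)\subseteq C_1\cup\dots\cup C_j\quad\text{and}\quad D(b,a)\subseteq C_j\cup\dots\cup C_k.\]
So $j$ is unique. Moreover, $f_j(b)-f_j(a)$ equals $f(b)-f(a)$ plus the number of columns outside $C_j$ on which $a$ and $b$ differ. This proves (a) and (b).

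For (c), concatenate the column orders of the given solutions. Let $a\to b$ as above. If the pair is relevant in no $G_i$, then $D(a,b)\prec D(b,a)$. The same holds if it is relevant in $G_i$ and $f_i(a)<f_i(b)$, since the solution of $G_i$ then puts $a$ first. In the remaining case $f(a)=f(b)$, and both sets lie in $C_i$, where one precedes the other. Thus the column order is separating. It suffices to order the rows so that, for each relevant pair, $a\prec b$ when $D(a,b)\prec D(b,a)$. The result will respect $f$.

Start with the row order of the solution of $G_j$. For each column after $C_j$, from left to right, move its neighbours stably to the end. Then, for each column before $C_j$, from right to left, move its neighbours stably to the front. Two rows that differ before $C_j$ are now ordered by their first difference. Otherwise, if they differ after $C_j$, they are ordered by their last difference. Otherwise they keep their order from $G_j$. For a relevant pair, each case gives the required order. \qed

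\medskip
Form a digraph on $X\cup Y$ with an arc from $a$ to $y$ if $ay\in E(G)$, and from $y$ to $a$ if not. A {\em block} of $G$ is a subgraph induced by a strong component with more than one vertex. Every square is a directed four-cycle, and so lies in a block. Hence any ordering that extends solutions of the blocks is a solution of $(G,f)$.

\begin{prp}\label{block}
A block $K$ has at least two rows, and its rows have the same neighbours outside $K$. The graph formed on these rows by the pairs that are relevant in $K$ is connected. The same holds for columns.
\end{prp}

\pf A directed cycle has length at least four. A column on which two rows of $K$ differ lies on a directed path between them, and so belongs to $K$.

Now work inside $K$. Let $R$ be the component, in the graph of relevant pairs, of a row of minimum degree. Let $r\notin R$ be a row. Its neighbourhood is comparable with that of each row in $R$, and contains that of the minimum degree row. If $N(a)\subseteq N(r)$ and $(a,b)$ is a relevant pair in $R$, then also $N(b)\subseteq N(r)$. Hence $N(R)\subseteq N(r)$ for all such $r$. So no arc leaves $R\cup N(R)$, and $R$ contains all rows of $K$. \qed

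\medskip
A {\em module} is a set $S\cup T$, with $S\subseteq X$ and $T\subseteq Y$, such that the rows in $S$ have the same neighbours outside $T$ and the columns in $T$ have the same neighbours outside $S$. These are the bimodules of \cite{fhmv}. We identify a module with the subgraph it induces. A module of a module of $G$ is a module of $G$.

We shall decompose $(G,f)$ by repeatedly performing splits and passing to blocks. The keyed bigraphs that arise form a tree, and we call them {\em pieces}. A vertex is {\em live} in a piece if it forms a relevant pair there with a vertex of the same key.

\begin{prp}\label{live}
Let $f$ be feasible.
\begin{description}
\item{(a)} Suppose a pair is relevant in a piece $P$, and its two vertices have the same key there. Then in each ancestor of $P$ they have the same key and the same neighbours outside $P$.
\item{(b)} No vertex is live in two pieces, unless one is an ancestor of the other.
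\item{(c)} Leaves of the tree that are blocks with flat keys are vertex-disjoint modules of $G$, and $f$ is flat on each of them.
\end{description}
\end{prp}

\pf Part (a) follows by induction from Propositions~\ref{split}(b) and \ref{block}.

For (b), suppose a row $b$ is live in two unrelated pieces, with partners $a$ and $c$. Since the pieces share a row, they descend from different children $G_i,G_j$ of a column split. By (a), in the piece being split, $a$ differs from $b$ only in $C_i$, and $c$ differs from $b$ only in $C_j$. Then $(a,c)$ is relevant in both $G_i$ and $G_j$, contrary to Proposition~\ref{split}(b). Columns are symmetric.

Part (c) follows from (a), (b) and the connectivity in Proposition~\ref{block}. \qed

\medskip
We shall twice use an elementary estimate. Suppose nonnegative numbers $r_i,c_i$ satisfy $\sum r_i\le m$ and $\sum c_i\le n$, and for each $i$ we have $r_i\le m/2$ or $c_i\le n/2$. Then $r_ic_i\le(nr_i+mc_i)/3$, and so
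\begin{equation}\label{area}
\sum r_ic_i\le\tfrac23\,mn.
\end{equation}

\begin{prp}\label{refine}
Let $f$ be a feasible key with $|f|\le m+n$. In time $O(mn)$ we can find vertex-disjoint modules of $G$, with $f$ flat on each, such that any Slash-free orderings of these modules yield a solution of $(G,f)$ in further time $O(mn)$.
\end{prp}

\pf We describe one round of the decomposition, which has two steps.

In the first step we maintain a {\em core}, initially $G$, and apply column splits and row splits to it alternately. After a column split, the child with more than $n/2$ columns, if there is one, becomes the core. After a row split, the child with more than $m/2$ rows, if there is one, becomes the core. All other children are {\em set aside}. We stop when there is no core or the key of the core is flat. In the latter case we output the blocks of the core.

In the second step we apply a row split to each piece that was set aside, then a column split to each child, and then pass to blocks. In each of these blocks we replace the row keys and the column keys by their ranks. The blocks are then treated recursively, each with its own values of $m$ and $n$.

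By Propositions~\ref{split} and \ref{live}(c), the blocks output in all rounds have the required properties. It remains to bound the time.

After a split, the key of the core is constant on the side just split. So every split after the first removes a vertex from the side it splits, and the first step performs $O(\min(m,n))$ splits. All keys remain $O(m+n)$ in absolute value, so level sets are found by counting sort in time $O(m+n)$. We store the degrees within the core. The counts in the definition of $f_j$ can then be found by scanning only the entries set aside and subtracting. Thus a split costs $O(m+n)$ plus a constant times the area set aside. By Proposition~\ref{split}(c), combining the solutions later costs the same. The first step therefore takes time $O(mn)$. So does the second, if each sort is done for all pieces together by radix sort.

Let $Q$ be a piece that was set aside, with $r_Q$ live rows and $c_Q$ live columns, and let $K$ be a block obtained from $Q$. Every vertex of $K$ is in a relevant pair of $K$. The rows of $K$ have equal keys in $Q$. The columns of $K$ have equal keys in $K$, so Proposition~\ref{live}(a) applies to them. Hence all vertices of $K$ are live in $Q$. The blocks obtained from $Q$ cover disjoint sets of entries, so their total area is at most $r_Qc_Q$.

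By Proposition~\ref{live}(b), $\sum r_Q\le m$ and $\sum c_Q\le n$. Each $Q$ has at most $m/2$ rows or at most $n/2$ columns. By (\ref{area}), the recursive calls have total area at most $2mn/3$, and the total time is $O(mn)$. \qed

\section{Finding an ordering}\label{start}

Proposition~\ref{refine} is of no help when the key is flat. We now show how to find a feasible key that is not.

Let $G$ be a cocomparability bigraph, and let $p$ be a row that lies in a relevant pair. For the analysis only, fix a Slash-free ordering $\prec$. If $(p,b)$ is relevant, we say that a row $d$ is {\em beyond} $b$ when $(b,d)$ is relevant and $b$ lies between $p$ and $d$. Then $(p,d)$ is relevant by Proposition~\ref{three}. A set $W$ of rows, each forming a relevant pair with $p$, is {\em closed} if it contains all rows beyond its members. These notions are unchanged when $\prec$ is reversed.

\begin{prp}\label{closed}
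In time $O(mn)$ we can find a nonempty closed set $W$ and a column $y$ on which every row of $W$ differs from $p$.
\end{prp}

\pf We maintain sets $U\subseteq N(p)$ and $Z\subseteq Y\setminus N(p)$, starting with equality in both. Put
\[\alpha(b)=U\setminus N(b),\qquad \beta(b)=Z\cap N(b),\qquad W=\{b:\alpha(b)\ne\emptyset\text{ and }\beta(b)\neq\emptyset\}.\]
The set $W$ will stay nonempty. The following will hold whenever $b\in W$ and $d$ is beyond $b$:
\begin{description}
\item{(a)} if $D(b,d)$ meets $Z$, then $D(d,b)\subseteq Z$;
\item{(b)} if $D(d,b)$ meets $U$, then $D(b,d)\subseteq U$.
\end{description}
These conditions make $W$ closed. Indeed, if $\beta(d)$ were empty, then $D(b,d)$ would meet $Z$, and (a) would give $\emptyset\ne D(d,b)\subseteq\beta(d)$. Similarly, (b) shows that $\alpha(d)$ is nonempty.

In checking (a) and (b) we may assume $p\prec b\prec d$, so that
\begin{equation}\label{both}
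D(p,b)\prec D(b,p)\quad\text{and}\quad D(b,d)\prec D(d,b).
\end{equation}
Initially, a failure of either condition would give one column in $D(b,d)\cap D(b,p)$ and another in $D(d,b)\cap D(p,b)$. This contradicts (\ref{both}).

In one iteration we choose $c\in W$ with $|\alpha(c)|$ minimum, and put
\[A=\{a\in W:\alpha(a)=\alpha(c)\},\qquad Z_0=\bigcap_{a\in A}\beta(a).\]
Let $U'=U\setminus\alpha(c)$ and $Z'=Z\setminus Z_0$. Let $W'\subseteq W\setminus A$ be the set defined by $U',Z'$.

Suppose $W'$ is nonempty. We check (a) and (b) for the new sets. Let $b\in W'$ and let $d$ be beyond $b$, with $p\prec b$. Take $u\in\alpha(b)\cap U'$. For each $s\in\beta(b)\cap Z'$, choose a row $a_s\in A$ not adjacent to $s$. Then $(a_s,b;u,s)$ is a square, and $u\prec s$ by (\ref{both}). Hence
\begin{equation}\label{as}
D(a_s,b)\prec D(b,a_s).
\end{equation}

For (a), let $s\in D(b,d)\cap Z'$ and $t\in D(d,b)$. We know that $t\in Z$. If $t\in Z_0$, then $t\in D(a_s,b)$, so $t\prec s$ by (\ref{as}), contrary to (\ref{both}).

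For (b), let $u'\in D(d,b)\cap U'$ and $t\in D(b,d)$. We know that $t\in U$. If $t\in\alpha(c)$, then for any of the rows $a_s$ we have $u'\in D(a_s,b)$ and $t\in D(b,a_s)$. So $u'\prec t$, again contrary to (\ref{both}). We may therefore continue with $U',Z',W'$.

Suppose instead that $W'$ is empty. If $W=A$, return $W$ and any $y\in\alpha(c)$. Otherwise, each $d\in W\setminus A$ has $\alpha(d)\not\subseteq\alpha(c)$ by the choice of $c$, and therefore $\emptyset\neq\beta(d)\subseteq Z_0$. Return
\[W_0=\{b\in W:Z_0\subseteq\beta(b)\}\supseteq A\]
and any $y\in Z_0$. To see that $W_0$ is closed, let $d\notin W_0$ be beyond $b\in W_0$. Then $d\in W\setminus A$, so $\beta(d)\subsetneq\beta(b)$. By (a), $D(d,b)\subseteq\beta(d)\subseteq N(b)$, which is impossible.

We store $|\alpha(b)|$ and $|\beta(b)|$ for every row. An iteration then takes time $O(m|\alpha(c)|+m|Z_0|+n|A|)$. The sets $\alpha(c)$, $Z_0$ and $A$ leave $U$, $Z$ and $W$ for good, so the total is $O(mn)$. \qed

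\begin{prp}\label{first}
In time $O(mn)$ we can find a feasible key, with values $0$ and $1$, that is not constant on $X$.
\end{prp}

\pf Take $W$ and $y$ from Proposition~\ref{closed}. Our key will vanish on $Y$, so we may pass to the bipartite complement if necessary and assume $y\in N(p)$.

Let $F$ be the subgraph induced by $W$ and $N(W)\setminus N(p)$. It has no isolated vertices. For its rows $b$ and columns $z$, put
\[g(b)=|N(b)\cap N(p)|,\qquad h(z)=|N(z)\setminus W|.\]
Choose a component $F_0$ of $F$ that minimizes the average of $g(b)+h(z)$ over its edges $bz$. Give key $1$ to the rows of $F_0$, and key $0$ to all other vertices, including $p$. This takes time $O(mn)$. We must show that the key is feasible.

For each edge $bz$ of $F$, the square $(p,b;y,z)$ shows that $p\prec b$ just if $y\prec z$. So the rows of $F_0$ lie on one side of $p$, and we may assume that they follow $p$. Consider the orientation given by $\prec$. An arc that violates the key goes from a row of $F_0$ to a row beyond it. Since $W$ is closed, that row lies in another component $F_1$ of $F$.

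Every edge of $F_0$ is independent of every edge of $F_1$. By connectivity, all row pairs and column pairs in $F_0\times F_1$ lie in one class $J$, and hence all are directed forwards. Let $bz$ be any edge of $F_0$, and $dz'$ any edge of $F_1$. We claim that
\begin{equation}\label{nest}
N(d)\cap N(p)\subseteq N(b)\quad\text{and}\quad N(z')\setminus W\subseteq N(z).
\end{equation}
A column $u$ violating the first inclusion lies in $D(p,b)\cap D(d,b)$, while $z$ lies in $D(b,p)\cap D(b,d)$. This contradicts (\ref{both}). A row $t$ violating the second gives a square $(b,t;z,z')$. Since $z\prec z'$, the row $t$ is beyond $b$, contrary to $t\notin W$.

By (\ref{nest}), $g(d)\le g(b)$ and $h(z')\le h(z)$. The choice of $F_0$ forces equality for all such edges. Thus $b$ and $d$ have the same neighbours in $N(p)$, and $z$ and $z'$ have the same neighbours outside $W$. It follows that $D(b,d)$ and $D(z,z')$ lie in $F_0$, while $D(d,b)$ and $D(z',z)$ lie in $F_1$. So $J$ consists exactly of the row pairs and column pairs in $F_0\times F_1$.

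Replace $J$ by $J^{-1}$, and do the same for every such component $F_1$. The new orientation is consistent and respects the key. \qed

\medskip
Propositions~\ref{first} and \ref{refine} reduce $G$ to smaller modules. One of these could be almost all of $G$, and we need to prevent this. Call a set of vertices {\em large} if it has more than $m/2$ rows and more than $n/2$ columns. The next proof adapts the forcing digraph of \cite{egms}, with majority values in place of a pivot vertex.

\begin{prp}\label{large}
An inclusion-minimal large module can be found in time $O(mn)$.
\end{prp}

\pf Let $\mu(v)$ be a most frequent entry in the row or column $v$. For a row $a$ and a column $y$, draw an arc from $a$ to $y$ if their entry differs from $\mu(y)$, and an arc from $y$ to $a$ if it differs from $\mu(a)$. A large set is a module just if no arc leaves it. This is because an outside vertex whose entries on the set are constant must have its majority value there.

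Scan the strong components of this digraph in topological order. Delete a component if no arc enters it from another undeleted component and the remaining set is still large. What remains is a large module $L$. Suppose $L'\subsetneq L$ were a large module. Then $L\setminus L'$ is a union of components, and its first component receives no arc from the rest of $L$. That component would have been deleted when it was scanned. \qed

\medskip
We also need to check a proposed ordering.

\begin{prp}\label{sweep}
Let $m\le n$. In time $O(mn)$ we can test whether a given ordering is Slash-free. If it is, then in the same time we can find the first and last columns of $D(a,b)$ for all relevant pairs of rows $(a,b)$.
\end{prp}

\pf List the rows in order. For each column in turn, move its neighbours stably to the front by exchanges of adjacent rows. Rows $a\prec b$ are first exchanged at the first column of $D(b,a)$. They are exchanged again just if some later column lies in $D(a,b)$. By (\ref{slash}), the ordering is Slash-free just if no pair is exchanged twice. We stop at the first repetition, so the time is $O(mn+m^2)$.

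If the ordering is Slash-free, repeat the sweep starting from the reversed list. Each pair is exchanged at most twice, and a relevant pair $a\prec b$ is first exchanged at the first column of $D(a,b)$. The last columns are found by reversing both orders. \qed

\begin{tm}\label{bialg}
Given a bigraph $G$ with parts of sizes $m$ and $n$, we can decide in time $O(mn)$ whether it is a cocomparability bigraph, and if so find a Slash-free ordering.
\end{tm}

\pf First assume that $G$ is a cocomparability bigraph. Then so are its induced subgraphs. Remove duplicate rows and columns by radix sort; they can later be put back next to their copies. Let $m,n$ now denote the reduced sizes. If $\min(m,n)<40$, then $G$ has bounded size and is ordered in constant time. Otherwise, find a minimal large module $L=S\cup T$.

We first order $L$. If it has no block, it has no square and any ordering will do. Otherwise let $p$ be a row of a block, and apply Propositions~\ref{first} and \ref{refine} to $L$. This gives vertex-disjoint modules of $G$, which we order recursively. They are properly contained in $L$, since the key is flat on them but not on $L$. Hence none is large, and by (\ref{area}) their total area is at most $2mn/3$.

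Two columns of $T$ differ on some row, which must lie in $S$. So there are $s\in S$ and $t_0,t_1\in T$ such that $st_1$ is an edge and $st_0$ is not. Let $Q$ be obtained from $G$ by deleting all of $L$ except $s,t_0,t_1$. Its area is at most $(m/2+1)(n/2+2)\le 3mn/10$. Order $Q$ recursively, and in its row order replace $s$ by the ordered set $S$.

We claim that this order of $X$ is separating. Consider columns $y,z$. If both are in $T$, they differ only in $S$, and we use the ordering of $L$. If neither is in $T$, all rows of $S$ behave on them as $s$ does, and we use the ordering of $Q$. Finally, let $y\in T$ and $z\notin T$. Choose $t\in\{t_0,t_1\}$ that differs from $z$ on $s$. Since $z$ is constant on $S$, the sets $D(y,z),D(z,y)$ arise from the sets $D(t,z),D(z,t)$ of $Q$ by replacing $s$ with a subset of $S$. So one precedes the other. This proves the claim, and Proposition~\ref{lex} completes the ordering by radix sort.

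The work outside the recursive calls is $O(mn)$, and those calls have total area at most $29mn/30$. Hence the total time is $O(mn)$.

For an arbitrary $G$, run the same algorithm, and reject if a step cannot be carried out or the time bound is exceeded. Otherwise test the output by Proposition~\ref{sweep}, exchanging rows and columns if necessary. \qed

\section{Implication classes}\label{classes}

An ordering of $B(H)$ need not order the two copies of $V$ in the same way. To use Proposition~\ref{weight} we need the implication classes. They can be computed from one ordering without listing the squares.

\begin{prp}\label{compute}
Given a Slash-free ordering of a bigraph with $n$ rows and $n$ columns, we can find all implication classes in time $O(n^2)$.
\end{prp}

\pf It suffices to treat the pairs directed forwards. Call two row pairs {\em linked} if they share a row and form squares with a common column pair. If $(a,b;y,z)$ and $(a',b';y,z)$ are squares, then so is $(a,b';y,z)$. Hence links generate the relation $\sim$ on row pairs. Each column pair $(y,z)$ can then be attached to the row pair formed by the first rows of $D(y,z)$ and $D(z,y)$, which Proposition~\ref{sweep} provides. So it is enough to find, in time $O(n)$ for each row $a$, the components formed by links among the pairs with first coordinate $a$. Pairs with a common second coordinate are handled by reversal.

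Let $b_1\prec\dots\prec b_k$ be the rows after $a$ that form relevant pairs with $a$. Put $\alpha_i=D(a,b_i)$ and $\beta_i=D(b_i,a)$, so that $\alpha_i\prec\beta_i$. Indices $i,j$ are linked just if $\alpha_i$ meets $\alpha_j$ and $\beta_i$ meets $\beta_j$. For $i<j$ we have:
\begin{description}
\item{(a)} if $\beta_i\cap\beta_j=\emptyset$, then $\beta_i\prec\beta_j$ and $\alpha_i\subseteq\alpha_j$;
\item{(b)} if $\alpha_i\cap\alpha_j=\emptyset$, then $\alpha_j\prec\alpha_i$ and $\beta_i\subseteq\beta_j$.
\end{description}
In case (a), $\beta_i\subseteq D(b_i,b_j)$, while $\beta_j$ and $\alpha_i\setminus\alpha_j$ lie in $D(b_j,b_i)$. Now apply (\ref{slash}) and $\alpha_i\prec\beta_i$. In case (b), $\alpha_j$ and $\beta_i\setminus\beta_j$ lie in $D(b_i,b_j)$, while $\alpha_i\subseteq D(b_j,b_i)$, and the same argument applies.

Let $i<j<l$, and suppose $j$ is linked to neither $i$ nor $l$. If the same case applies to both pairs, then $\beta_i\prec\beta_l$ or $\alpha_l\prec\alpha_i$. Otherwise $\alpha_l\prec\alpha_j\supseteq\alpha_i$ or $\beta_i\subseteq\beta_j\prec\beta_l$. In every case $i$ is not linked to $l$. Let $\lambda(l)\le l$ be the least index linked to $l$. It follows that the interval from $\lambda(l)$ to $l$ lies in one component. The components are therefore obtained by joining $j$ to $j+1$ whenever $\lambda(l)\le j$ for some $l>j$.

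It remains to compute $\lambda$. Let $\sigma(l)$ be the least $i$ such that $\beta_i$ meets $\beta_l$, and $\tau(l)$ the least $i$ such that $\alpha_i$ meets $\alpha_l$. For $i\le l$, (a) and (b) show that these conditions are equivalent to $\max\beta_i\succeq\min\beta_l$ and $\min\alpha_i\preceq\max\alpha_l$, respectively. Proposition~\ref{sweep} supplies these extreme columns. So all values of $\sigma$ and $\tau$ are found in time $O(n)$ from prefix maxima and minima, tabulated by column.

Finally, $\lambda(l)=\max(\sigma(l),\tau(l))$. Every index linked to $l$ is at least this maximum, so it suffices to show that $\sigma=\sigma(l)$ or $\tau=\tau(l)$ is linked to $l$. If neither is, then $\alpha_\sigma\cap\alpha_l=\emptyset$ and $\beta_\tau\cap\beta_l=\emptyset$. Hence $\beta_\sigma\subseteq\beta_l$ and $\alpha_\tau\subseteq\alpha_l$. Then $\alpha_\sigma\cap\alpha_\tau$ and $\beta_\sigma\cap\beta_\tau$ are both empty, contrary to (a). \qed

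\begin{tm}\label{symalg}
Given a graph $H$ with possible loops on $n$ vertices, we can decide in time $O(n^2)$ whether it has a Slash-free ordering, and if so find one.
\end{tm}

\pf Apply Theorem~\ref{bialg} to $B(H)$. If $B(H)$ has no Slash-free ordering, neither has $H$. Otherwise compute the classes by Proposition~\ref{compute}, and reject if (\ref{inv}) reveals an invertible pair. The lexicographic sign of $w(J)$ is found in time $O(|J|)$ for each class $J$. Select classes as in Proposition~\ref{weight}, and sort the rows topologically. \qed

\section{Digraphs}\label{digraphs}

Two arcs $uu',vv'$ of a digraph are {\em independent} if neither $uv'$ nor $vu'$ is an arc. An ordering is Slash-free just if $u\prec v$ is equivalent to $u'\prec v'$ for all independent arcs. Let $\sim$ be the equivalence relation generated by $(u,v)\sim(u',v')$ for such arcs, and call distinct vertices $u,v$ {\em invertible} if $(u,v)\sim(v,u)$. For symmetric digraphs this is our earlier definition.

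The problem {\sc Betweenness} asks, given a set $V_1$ and triples $(a,b,c)$ of distinct elements, whether $V_1$ can be ordered so that $b$ lies between $a$ and $c$ in every triple. It is NP-complete \cite{opatrny}.

\begin{tm}\label{hard}
Deciding whether a digraph has a Slash-free ordering is NP-complete, even for acyclic digraphs, and even for reflexive digraphs. Moreover, there is a digraph with no invertible pair and no Slash-free ordering.
\end{tm}

\pf The problem is clearly in NP. Given an instance of {\sc Betweenness}, we construct an acyclic digraph $F$ on $V_1\cup V_2\cup V_3$. For the $j$-th triple $(a,b,c)$, put vertices $a^j,b^j,c^j$ in $V_2$ and $p_j,q_j,r_j,s_j$ in $V_3$. Add the arcs
\[aa^j,\ bb^j,\ cc^j,\qquad a^jp_j,\ a^jq_j,\qquad b^jq_j,\ b^jr_j,\qquad c^jr_j,\ c^js_j.\]
Also add all arcs from $a^j,b^j,c^j$ to $p_i,q_i,r_i,s_i$ for $i<j$.

Vertices of $V_2$ from different triples have nested out-neighbourhoods. So independent arcs give only the following relations and their reverses:
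\begin{description}
\item{(a)} $(u,v)\sim(u^i,v^j)$ for distinct $u,v\in V_1$;
\item{(b)} $(a^j,b^j)\sim(p_j,r_j)$, $(b^j,c^j)\sim(q_j,s_j)$, and $(a^j,c^j)\sim(y,z)$ for $y\in\{p_j,q_j\}$ and $z\in\{r_j,s_j\}$;
\item{(c)} relations between a pair in $V_1\times V_2$ and a pair in $V_2\times V_3$.
\end{description}
For each triple we obtain
\begin{equation}\label{chain}
(a,b)\sim(a^j,b^j)\sim(p_j,r_j)\sim(a^j,c^j)\sim(q_j,s_j)\sim(b^j,c^j)\sim(b,c).
\end{equation}
Hence a Slash-free ordering of $F$ solves the instance.

Conversely, take a solution on $V_1$. Order $V_2$ by the underlying elements of $V_1$, breaking ties arbitrarily. Order $p_j,q_j,r_j,s_j$ forwards if $a\prec b\prec c$, and backwards otherwise. Finally, put $V_1\prec V_2\prec V_3$. This satisfies (a), (b) and (c).

Now let $\overline F$ be the complement of $F$, with all loops. An ordering of $\overline F$ is Slash-free just if $u\prec v$ is equivalent to $v'\prec u'$ for all independent arcs $uu',vv'$ of $F$. The chain (\ref{chain}) has an even number of steps, so such an ordering again solves the instance. Conversely, take the ordering constructed above, reverse $V_2$, and put $V_1\prec V_3\prec V_2$. This is a Slash-free ordering of $\overline F$.

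For the last statement, take $V_1=\mathbb Z_5$ with the five triples $(i,i+1,i+2)$. Every element is the middle of a triple, so none can come first, and $F$ has no Slash-free ordering. On the other hand, direct the pairs of $V_1$ by $i\to i+1$ and $i\to i+2$, and lift these directions to $V_2$. Direct each $p_j,q_j,r_j,s_j$ forwards, and direct pairs from $V_1$ to $V_2$ and from $V_2$ to $V_3$. These directions are preserved by (a), (b) and (c), so $F$ has no invertible pair. \qed

\section{Conclusions}\label{concl}

The bounds in Theorems~\ref{bialg} and \ref{symalg} are optimal for matrix input. For $n\ge m\ge 10$, take a path with $m$ rows and $m$ columns, and duplicate its columns as evenly as possible until there are $n$. This is a cocomparability bigraph. For $\Omega(mn)$ of its zero entries, changing that entry alone creates an induced cycle of length at least eight, which no cocomparability bigraph contains \cite{hhlm}. A correct algorithm must read all these entries. The construction at the end of Section~\ref{orient} transfers the lower bound to graphs with possible loops.

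Theorem~\ref{symalg} recognizes the strong cocomparability graphs of \cite{hhl} in time $O(n^2)$. A hypergraph is {\em $ABA$-free} just if its vertices have a separating order in the incidence matrix. So Theorem~\ref{bialg} recognizes $ABA$-free hypergraphs in time linear in the size of that matrix. Their complexity was asked about in \cite{dkps}, although polynomiality already follows from \cite{hhlm} or \cite{cw}. The same condition on the voters characterizes possibly single-crossing approval profiles \cite{cw}, so these too are recognized in linear time.

Three questions remain open here. We do not know whether a bigraph given by adjacency lists can be handled in time linear in its number of vertices and edges. When our algorithm rejects a bigraph, it does not exhibit an edge-asteroid, as the slower algorithm of \cite{hhlm} does. Finally, we do not know the list of minimal forbidden induced subgraphs for cocomparability bigraphs.

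\begin{thebibliography}{99}

\bibitem{bd} V. L. Beresnev and A. I. Davydov, On matrices with connectedness properties (in Russian), {\em Upravlyaemye Sistemy} 19 (1979) 3--13.

\bibitem{cw} A. Constantinescu and R. Wattenhofer, Recovering single-crossing preferences from approval ballots, arXiv:2310.03736.

\bibitem{dkps} G. Dam\'asdi, B. Keszegh, D. P\'alv\"olgyi and K. Singh, The complexity of recognizing $ABAB$-free hypergraphs, {\em Discrete Math. Theor. Comput. Sci.} 27:1 (2025); arXiv:2409.01680.

\bibitem{egms} A. Ehrenfeucht, H. N. Gabow, R. M. McConnell and S. J. Sullivan, An $O(n^2)$ divide-and-conquer algorithm for the prime tree decomposition of two-structures and modular decomposition of graphs, {\em J. Algorithms} 16 (1994) 283--294.

\bibitem{fhmv} J.-L. Fouquet, M. Habib, F. de Montgolfier and J.-M. Vanherpe, Bimodular decomposition of bipartite graphs, {\em Proc. WG 2004}, LNCS 3353, 117--128.

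\bibitem{gallai} T. Gallai, Transitiv orientierbare Graphen, {\em Acta Math. Acad. Sci. Hungar.} 18 (1967) 25--66.

\bibitem{hh} P. Hell and J. Huang, Lexicographic orientation and representation algorithms for comparability graphs, proper circular arc graphs, and proper interval graphs, {\em J. Graph Theory} 20 (1995) 361--374.

\bibitem{hhl} P. Hell, J. Huang and J. C.-H. Lin, Strong cocomparability graphs and Slash-free orderings of matrices, arXiv:2210.16714.

\bibitem{hhlm} P. Hell, J. Huang, J. C.-H. Lin and R. M. McConnell, Comparability and cocomparability bigraphs, arXiv:1902.00213.

\bibitem{huang} J. Huang, Gallai-like characterization of strong cocomparability graphs, arXiv:2304.00430.

\bibitem{mas} T.-H. Ma and J. P. Spinrad, On the 2-chain subgraph cover and related problems, {\em J. Algorithms} 17 (1994) 251--268.

\bibitem{ms} R. M. McConnell and J. P. Spinrad, Modular decomposition and transitive orientation, {\em Discrete Math.} 201 (1999) 189--241.

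\bibitem{opatrny} J. Opatrny, Total ordering problem, {\em SIAM J. Comput.} 8 (1979) 111--114.

\bibitem{spinrad} J. P. Spinrad, Doubly lexical ordering of dense $0$-$1$ matrices, {\em Inform. Process. Lett.} 45 (1993) 229--235.

\end{thebibliography}

\end{document}
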